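\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\up}[1]{\langle #1\rangle}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Orthogonal polynomials with respect to hypergeometric and Macdonald functions: non-existence of Freud equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Orthogonal polynomials are studied for weights that solve a linear differential equation of order two or more. For an analytic weight on a bounded interval, it is shown that a leading logarithm at an endpoint, or two local exponents with irrational difference, rules out algebraic recursions of every order for the recurrence coefficients. In particular, there are no Freud or discrete Painlev\'e equations. This applies to the Gauss hypergeometric weight of Lima and Loureiro when $a-b$ is zero or irrational. Among the solutions of non-resonant Fuchsian equations with three singular points, exactly the polynomial multiples of Jacobi weights have Freud equations. Non-existence is also proved for the weight $2K_0(2\sqrt x)$ of Ditkin and Prudnikov and for the Macdonald weights of irrational order.
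\end{abstract}

\section{Introduction and motivation}

Our purpose is to decide whether the recurrence coefficients of orthogonal polynomials obey a finite algebraic recursion when the weight solves a differential equation of order greater than one. The guiding examples are
\begin{equation}\label{W}
\W(x;a,b;c,d)=x^{a-1}(1-x)^{c+d-a-b-1}\,{}_2F_1(c-b,d-b;c+d-a-b;1-x),\qquad 0<x<1,
\end{equation}
with $a,b>0$ and $\min\{c,d\}>\max\{a,b\}$, and
\begin{equation}\label{K}
2x^{\alpha+\nu/2}K_\nu(2\sqrt x),\qquad x>0,\quad \alpha>-1,\quad \nu\ge0 .
\end{equation}
Up to a constant factor, their moments are $(a)_n(b)_n/((c)_n(d)_n)$ and $(\alpha+1)_n(\alpha+\nu+1)_n$.

The monic orthogonal polynomials for a weight $w$ satisfy
\[
P_{n+1}(x)=(x-\beta_n)P_n(x)-\gamma_nP_{n-1}(x).
\]
For the classical weights, $\beta_n$ and $\gamma_n$ are rational in $n$. For semiclassical weights, where $w'/w$ is rational, they solve nonlinear difference equations of fixed order. These equations go back to Laguerre and Freud \cite{Fr,Ma}, and many of them are discrete Painlev\'e equations \cite{VA}.

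No such description has been found for \eqref{W} or \eqref{K}. Ditkin and Prudnikov asked in 1966 for the polynomials orthogonal with respect to $2K_0(2\sqrt x)$; see \cite{Pr,LY}. The question led to multiple orthogonal polynomials for pairs of weights \eqref{K}, whose recurrence coefficients are explicit \cite{BD,VY}. Lima and Loureiro \cite{LL} developed the corresponding theory for \eqref{W}. They left open the study of the standard orthogonal polynomials, both for \eqref{W} and for weights solving equations of second or higher order in general. For \eqref{K}, Yakubovich \cite{Ya} represented the polynomials by formulas whose size grows with $n$. For logarithmic weights on an interval, the first terms of the asymptotics of $\beta_n$ and $\gamma_n$ were conjectured by Magnus and established in \cite{CD,DP}.

We prove that equations of Freud's kind do not exist for these weights, apart from possible exceptions when $a-b$ or $\nu$ is a nonzero rational number. We know of no earlier result of this type for either family.

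A sequence $(u_n)$ is called \emph{difference-transcendental} if, for every $k$ and every nonzero complex polynomial $P$, the equality
\[
P(n,u_n,u_{n+1},\dots,u_{n+k})=0
\]
holds for only finitely many $n$. This also excludes equations with periodic coefficients such as $(-1)^n$. We say that $w$ \emph{has Freud equations} if there is an integer $d$ with the following property: any $d$ sequences that are polynomials in $n$ and the shifts $\beta_{n+j},\gamma_{n+j}$ satisfy a nontrivial polynomial relation for all large $n$. This holds, for instance, if $(\beta_{n+1},\gamma_{n+1})$ is a rational function of $n$ and a fixed number of earlier coefficients. It fails if some linear combination of $\beta_n$ and $\gamma_n$ is difference-transcendental.

The obstruction lies at an endpoint. Suppose that $w$ is holomorphic near $0$ in a sector $|\arg z|<\psi$, with $\psi>\pi/2$, and let $\alpha>-1$. The endpoint $0$ is of \emph{power type} if
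\begin{equation}\label{P}
w(z)=z^\alpha\Big(h_0(z)+\sum_{j=1}^Jz^{\theta_j}h_j(z)\Big),
\end{equation}
where the $\theta_j>0$ are distinct and the $h_j$ are holomorphic and nonzero at $0$. When $J=0$ it is of \emph{Jacobi type}. It is of \emph{logarithmic type} if, for a nonconstant polynomial $p$ and some $c>0$,
\begin{equation}\label{L}
w(z)=z^\alpha\big(p(-\tfrac12\log z)+O(|z|^c)\big).
\end{equation}
We call the endpoint \emph{transcendental} if it is of logarithmic type, or of power type with some $\theta_j$ irrational. The same terms are used at $1$, by considering $w(1-z)$.

In Section \ref{s2} we solve a local Riemann--Hilbert problem at such an endpoint. It produces a formal series $\widehat V$, which is in essence the potential of a Schr\"odinger equation. A cross-ratio of four solutions of that equation turns out to be an explicit rational function. In Section \ref{s3} we show that this function could have no poles if $\widehat V$ solved an algebraic differential equation (Theorem \ref{dtrans}).

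Section \ref{s4} contains the main results. A transcendental endpoint excludes Freud equations (Theorem \ref{main}). For \eqref{W} with $a-b$ zero or irrational, both $\beta_n$ and $\gamma_n$ are difference-transcendental (Theorem \ref{hyper}). For non-resonant Fuchsian equations of any order with three singular points, we determine exactly which solutions have Freud equations (Theorem \ref{fuchs}). Finally, we treat \eqref{K} with $\nu$ zero or irrational (Theorem \ref{mac}).

In estimates, $c$ and $C$ denote positive constants that may change from line to line.

\section{The local problem at an endpoint}\label{s2}

No explicit parametrix is available at a transcendental endpoint. We therefore construct one by perturbing the Bessel parametrix of \cite{KMVV}. A comparison with a classical weight is also the approach of \cite{CD}.

\subsection{Riemann--Hilbert formulation}

Let $\eta=(-\xi)^{1/2}$, with $\re\eta>0$ off $[0,\infty)$. We write $e_{ij}$ for the matrix units and put
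\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \up f=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad \bN=\frac1{\sqrt2}\begin{pmatrix}1&-i\\1&i\end{pmatrix}.
\]
The \emph{data} are two zero-free holomorphic functions $\omega$ and $E$, given for $|\eta|\le T$, where $T$ is large or infinite. The weight $\omega$ is defined in a sector as above and is integrable at $0$. The function $E$ is defined off $[0,\infty)$, and $E_+E_-\omega=1$ on the positive axis. Set
\[
s=\frac1{\omega E^2},\qquad f(\xi)=\frac1{2\pi i}\int_0^2\frac{\omega(u)\,du}{u-\xi},\qquad
G=E^{-\sigma_3}\begin{pmatrix}1&0\\ \mp s&1\end{pmatrix}\quad\text{for }0<\pm\arg\xi<\frac\pi2,
\]
and $G=E^{-\sigma_3}$ in the left half-plane. We look for a matrix $B$, holomorphic off $[0,\infty)$, such that
\begin{gather}
B_+=B_-\up\omega\ \text{ on the positive axis},\qquad B\up{-f}\text{ is holomorphic at }0,\label{B}\\
\Phi:=BG\sim\Big(I+\sum_{k\ge1}\Phi_k\xi^{-k}\Big)\eta^{-\sigma_3/2}\bN\quad\text{for large }\xi.\label{Phi}
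\end{gather}
The quantity of interest is $m=(\Phi_1)_{12}$.

For $\omega^0=\xi^\alpha$ and $E^0=e^\eta\eta^{-\alpha}$, the solution $B^0$ is the Bessel parametrix. Its first row is
$\sqrt\pi\,\big(\eta^{-\alpha}I_\alpha(\eta),\ \eta^\alpha K_\alpha(\eta)/(\pi i)\big)$, and $m^0=(4\alpha^2-1)/8$. A superscript $0$ will always refer to these data.

Let $\Sigma$ consist of the unit circle, oriented counterclockwise, and the outgoing rays $\pm i[1,\infty)$. Define $X$ on $\Sigma$ by
\[
I+X=\Phi^0G^{-1}\up{f^0-f}(B^0)^{-1}\ \text{ on the circle},\qquad
X=(s-s^0)\,\Phi^0e_{21}(\Phi^0)^{-1}\ \text{ on the rays},
\]
with $X=0$ for $|\eta|>T$. Put $\|X\|=\sup_\Sigma e^{|\eta|^{1/2}}|X|$. On the rays, $(\Phi^0)^{\pm1}=O(|\eta|^{1/2})$ and $|s^0|=e^{-\sqrt2|\eta|}$. Every bound on the rays used below also holds in small sectors around them.

\begin{lemma}\label{local}
There is $\varepsilon_0>0$ such that, for $\|X\|<\varepsilon_0$, the following construction solves \eqref{B} in $|\eta|<T$. Let $R$ solve $R_+=R_-(I+X)$ on $\Sigma$ with $R(\infty)=I$, and set
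\[
\Phi=R\Phi^0\quad(|\xi|>1),\qquad B=RB^0\up{f-f^0}\quad(|\xi|<1).
\]
The expansion \eqref{Phi} holds uniformly for $2\le|\eta|\le T/2$, and each $\Phi_k$ is a bounded holomorphic function of $X$.

For real $r$ near $1$, passing to the data $\kappa\omega(\xi/r^2)$, $\kappa^{-1/2}E(\xi/r^2)$ multiplies $m$ by $r$. This is exact if $T=\infty$. It holds up to $O(e^{-cT})$ if $T<\infty$ and $s=O(e^{-c|\eta|})$ on the rays.
\end{lemma}

\begin{proof}
The singular integral equation for $R$ is solved in $L^2(\Sigma)$ by a Neumann series in $X$ \cite{De}. Then $R-I$ is the Cauchy integral of $R_-X$, whose moments converge and are holomorphic in $X$. This gives \eqref{Phi}; near the rays one first deforms the contour slightly. The jump on the circle says that the two definitions of $B$ agree. The jump on the rays says that $B=\Phi G^{-1}$ is continuous there.

The rescaled problem is solved by $r^{-\sigma_3/2}\Phi(\xi/r^2)$, and solutions are unique by Liouville's theorem. If $T<\infty$, rescaling also moves the cut-off, which changes $X$ by $O(e^{-cT})$.
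\end{proof}

\subsection{Two model series}

In both models $E=e^{r\eta}/D$, where $D_+D_-=\omega$ and $r$ is near $1$.

\emph{The power model.} Let $\theta>0$ be irrational and $\rho=2\theta$. Let $p$ be a nonconstant polynomial with $p(0)=1$, and write $\log p(t)=\sum l_kt^k$. Take $T=\infty$ and
\begin{equation}\label{pmodel}
\omega=\xi^\alpha p(t\xi^\theta),\qquad D=\eta^\alpha d(t\eta^\rho),\qquad d(t)=\exp\sum_{k\ge1}\frac{l_kt^k}{2\cos k\pi\theta}.
\end{equation}
Then $X$ is a formal power series in $t$ whose coefficients have finite norm, and its constant term vanishes at $r=1$. So Lemma \ref{local} gives a solution in formal power series. Let $\widehat m(t)$ be the value of $m$ at $r=1$, and put $\vartheta=-\rho t\,\partial_t$.

\emph{The logarithmic model.} Let $p(L)=\prod_j(L-L_j)$ be nonconstant, and put
\[
d(L)=\prod_jg(L-L_j),\qquad g(L)=(2\pi i)^{1/2}\,\frac{\Gamma(\frac L{2\pi i}+\frac34)}{\Gamma(\frac L{2\pi i}+\frac14)}.
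\]
Then $d(L+\frac{\pi i}2)\,d(L-\frac{\pi i}2)=p(L)$. Take $\vartheta=\partial_L$ and
\begin{equation}\label{lmodel}
\omega=\xi^\alpha\,\frac{p(L-\frac12\log\xi)}{p(L)},\qquad D=\eta^\alpha\,\frac{d(L-\log\eta)}{\sqrt{p(L)}}.
\end{equation}
An expansion in powers of $1/L$ is called Gevrey if its $N$th remainder is at most $C^{N+1}N!\,|L|^{-N}$.

\begin{lemma}\label{logm}
Consider \eqref{lmodel} with $r=1$.
\begin{enumerate}
\item[(a)] For $T=\infty$ and $\im L\ge C_0$, with $C_0$ large, $m$ is a bounded holomorphic function $m^+(L)$. It has a Gevrey expansion $\widehat m\in\C[[1/L]]$ in this half-plane.
\item[(b)] Fix $C$ and let $L_0>0$ be large. For $T=e^{L_0/2}$ and $|L-L_0|\le C$, $m$ is a holomorphic function $m_{L_0}(L)$. It has the same asymptotic expansion, uniformly as $L_0\to\infty$. Where both functions are defined, $m_{L_0}-m^+=O(\exp(-ce^{L_0/2}))$.
\end{enumerate}
The same statements hold uniformly for $r$ near $1$, with coefficients holomorphic in $r$.
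\end{lemma}

\begin{proof}
By Stirling's formula, $L^{-1/2}g(L)$ has a Gevrey expansion $1+O(1/L)$ for $-\pi/4\le\arg L\le5\pi/4$. Put $h=1+|\log\eta|$ and re-expand in powers of $1/L$. On $\Sigma$, the $N$th remainders of $(D/\eta^\alpha)^{\pm1}$ and $(\omega/\xi^\alpha)^{\pm1}$ are at most $C^{N+1}h^C(N!+h^N)|L|^{-N}$. For $h>|L|/2$ this follows simply from their polynomial growth in $h$. Now $h^N\le N!e^h$, the factor $e^{-2r\eta}$ absorbs powers of $\eta$, and $f$ is rational in $L$. Hence $X$ has a Gevrey expansion in norm, and holomorphic maps preserve this property.

In (b) we have $\re(L-\log\eta)\ge L_0/2-C$, so the same expansion applies. The cut-off changes $X$ by $O(e^{-cT})$.
\end{proof}

In both models we set
\[
\widehat V=\widehat m-\vartheta\widehat m,
\]
and we define $V^+$ and $V_{L_0}$ in the same way. By the scaling rule in Lemma \ref{local}, $rm$ equals $\widehat m(tr^{-\rho})$ in the power model and $m^+(L+\log r)$ in the logarithmic one. Scaling also extends the solutions to all $r>0$.

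\subsection{Differential equation and cross-ratio}

Let $U$ be holomorphic and $O(r^{-2})$ for large $|r|$ with $|\arg r|\le3\pi$, and consider
\begin{equation}\label{schr}
\partial_r^2\psi=(\eta^2+U(r))\psi .
\end{equation}
There is a unique solution $J(r,\eta)\sim e^{-r\eta}$ as $r\to\infty$ with $|\arg(r\eta)|\le\pi/2$. It is given by a Volterra equation and is holomorphic in $\eta$ and in any parameters of $U$ \cite{Ol}. Put $J_k=J(r,e^{k\pi i})$ for $-1\le k\le2$. Then $\Wr(J_k,J_{k+1})=2(-1)^k$, so the cross-ratio of these four solutions is
\begin{equation}\label{cr}
\cR=\frac{\Wr(J_{-1},J_1)\Wr(J_0,J_2)}{\Wr(J_{-1},J_0)\Wr(J_1,J_2)}=\frac14\Wr(J_{-1},J_1)\Wr(J_0,J_2).
\end{equation}
When $U$ is a formal series in $t$, these definitions are read coefficientwise.

\begin{lemma}\label{cross}
Let $U=2r^{-2}\widehat V(tr^{-\rho})$ in the power model. Let $U=2r^{-2}V^+(L+\log r)$, with $\im L$ large, in the logarithmic model. Then
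\begin{equation}\label{crw}
\cR=\Big(1+\frac{\omega_0}{\omega_{-1}}\Big)\Big(1+\frac{\omega_0}{\omega_1}\Big),\qquad \omega_k=\omega\big(e^{(2k+1)\pi i}\big).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $U=-2\partial_rm$. We first show that the first row $(\phi,\chi)$ of $B$ solves \eqref{schr}. The argument is the usual one for Lax pairs; compare \cite{Ru}. Let $v=(\partial_r^2-\eta^2-U)(\phi,\chi)$. The conditions \eqref{B} do not involve $r$, so $vB^{-1}$ is entire in $\xi$. The first row of $\Phi$ is
\[
b=(2\eta)^{-1/2}\big((1,-i)-m\eta^{-1}(1,i)+O(\eta^{-2})\big).
\]
In each sector, $B$ is $\Phi e^{r\eta\sigma_3}$ times a matrix independent of $r$. Hence
\[
vB^{-1}=(\partial_r^2b+2\eta\,\partial_rb\,\sigma_3-Ub)\,\Phi^{-1}=O(\eta^{-3/2})\,O(\eta^{1/2}),
\]
and $v=0$.

By \eqref{Phi} and scaling, $\chi=-i(2\eta)^{-1/2}DJ(r,\eta)$. So the continuation $\chi_k$ of $\chi$ to $\eta=e^{k\pi i}$ is an invertible multiple of $J_k$, with a factor independent of $r$. The function $\phi$ is entire in $\xi$, and continuing the jump relation gives $\chi_k-\chi_{k+1}=\omega_k\phi$. Therefore
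$\Wr(\chi_j,\chi_k)=(\omega_j+\dots+\omega_{k-1})\Wr(\phi,\chi_0)$ for $j<k$. This gives \eqref{crw}.
\end{proof}

\subsection{Asymptotic expansions}

We now relate the models to an actual weight. Let $\Theta$ be a finite set of positive numbers containing $1$ and the numbers $2\theta_j$ from \eqref{P}. Let $\A$ be the ring of formal sums $\sum_\sigma n^{-\sigma}q_\sigma(\log n)$. Here $\sigma$ runs over the additive monoid generated by $\Theta$, the $q_\sigma$ are polynomials, and $q_0$ is constant.

Suppose that $\Theta$ contains an irrational number. Then $\Theta$ generates a pointed cone of dimension at least two in $(\operatorname{span}_{\mathbb Q}\Theta)\otimes_{\mathbb Q}\mathbb R$. Fix an extreme ray that does not contain $1$. The elements of $\Theta$ on this ray are positive integer multiples of an irrational number $\rho=2\theta$. A sum of two elements of the cone lies on the ray only if both do. In this case we require in addition that $q_\sigma$ be constant for $\sigma$ on the ray. Deleting all other terms then defines a ring homomorphism
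\[
\Pi:\A\to\C[[t]],\qquad t=n^{-\rho}.
\]
It annihilates $n^{-1}\A$ and turns $n\partial_n$ into $\vartheta$. We also write $\vartheta$ for $n\partial_n$.

\begin{proposition}\label{exp}
Let $w$ be of power or logarithmic type at $0$. Let $D$ be holomorphic and zero-free in a disc slit along the positive axis, with $D_+D_-=w$ and $\log D=O(\log|z|)$. For large $n_0$, small fixed $\delta,\varepsilon$, and $n=rn_0$ with $|r-1|\le\varepsilon$, take
\[
\omega=\kappa w(\xi/n_0^2),\qquad E=\frac{e^{r\eta}}{\kappa^{1/2}D(\xi/n_0^2)},\qquad T=\delta n_0 .
\]
For a suitable constant $\kappa=\kappa(n_0)$, Lemma \ref{local} applies. Put $m(n)=rm$. The following expansions of $m(n)$ are uniform in the disc $|n-n_0|\le\varepsilon n_0$.
\begin{enumerate}
\item[(a)] For power type, $m(n)$ has an expansion in $\A$, and so do all $\Phi_k$ at $r=1$. If some $2\theta_j$ lies on the chosen ray, then $\Pi m$ is the series $\widehat m$ of a power model. For Jacobi type, $m(n)=m^0+O(1/n)$ and the expansion has only integer powers.
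\item[(b)] For logarithmic type, $m(n)\sim\widehat m(\log n)$ for a logarithmic model.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y=(-z)^{1/2}$. Suppose that $h=O(\log|z|)$ is holomorphic in the slit disc. Suppose also that $h_++h_-$ extends holomorphically to a sector and is $O(|y|^K)$ there, with $K>0$ not an integer. Then $h/y$ differs from the Cauchy integral of its jump by a function holomorphic at $0$. Hence
\begin{equation}\label{odd}
h=(\text{an odd polynomial in }y)+O(|y|^K).
\end{equation}

(a) We have $\log w=\alpha\log z+\sum c_\sigma z^{\sigma/2}$, with $\sigma$ in the monoid. Apply \eqref{odd} to
\[
h=\log(\pm D)-\alpha\log y-\sum_{\sigma<K}\frac{c_\sigma y^\sigma}{2\cos(\pi\sigma/2)},
\]
where a term with $\sigma$ an odd integer is replaced by a suitable multiple of $y^\sigma\log y$. This expands $D$ to all orders. Substitute $y=\eta/n_0$ and choose $\kappa$ so that $\omega$ has leading term $\xi^\alpha$. The factor $e^{-2r\eta}$ absorbs the powers of $\eta$ in the remainders. So $X$ has an expansion in norm to all orders, and therefore so do the $\Phi_k$.

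The coefficients of these expansions are holomorphic in $r$. For real $r$, and hence for all $r$, the scaling rule identifies the expansion of $rm$ with that at $r=1$, evaluated at $rn_0$. Finally, $\Pi$ deletes the odd polynomial in \eqref{odd}, all logarithms, and all nonconstant Taylor terms of the $h_j$. What remains is \eqref{pmodel} with
\[
p(t)=1+\sum_{2\theta_j\text{ on the ray}}\frac{h_j(0)}{h_0(0)}\,t^{\theta_j/\theta}.
\]

(b) We may take $p$ monic in \eqref{L}. By \eqref{odd} with small $K$, we have $D=\pm y^\alpha d(-\log y)(1+O(|y|^c))$. So $X$ is within $O(n_0^{-c})$ of the model in Lemma \ref{logm}(b) at $L=L_0=\log n_0$. The claim follows from that lemma and the scaling rule.
\end{proof}

\section{Differential transcendence of the model series}\label{s3}

This section is devoted to the following result.

\begin{theorem}\label{dtrans}
In both models, $Q(\widehat V,\vartheta\widehat V,\dots,\vartheta^k\widehat V)\ne0$ for every $k$ and every nonzero complex polynomial $Q$. The same holds for $\widehat m$.
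\end{theorem}

The second statement follows from the first, since $\widehat V$ lies in the differential field generated by $\widehat m$. In both models the contradiction will come from the next lemma.

\begin{lemma}\label{pole}
The right-hand side of \eqref{crw}, as a rational function of $t$ or of $L$, has a finite pole.
\end{lemma}

\begin{proof}
It is bounded at infinity, so it suffices to show that it is not constant. Put $\lambda=e^{2\pi i\alpha}$, $v=\omega_1/\omega_0$ and $N=\deg p$.

In the power model let $q=e^{2\pi i\theta}$. Then $\cR=(1+v(t/q))(1+1/v(t))$, with $v(0)=\lambda$ and $v(\infty)=\lambda q^N\neq\lambda$. Suppose that $\cR$ is constant. It is nonzero because $v$ is not constant. Then $v(t/q)=F(v(t))$, where $F(v)=\cR v/(1+v)-1$. Both $v(0)$ and $v(\infty)$ are fixed points of $F$, and $F'(v_*)=1/v_*$ at any fixed point $v_*$. Let $v-v(0)$ vanish to order $j\ge1$ at $0$, and let $v-v(\infty)$ vanish to order $k\ge1$ at $\infty$. Comparing leading terms gives $q^{-j}=\lambda^{-1}$ and $q^k=\lambda^{-1}q^{-N}$. Thus $q^{j+k+N}=1$, which is impossible.

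In the logarithmic model, $\cR=(1+v(L+\pi i))(1+1/v(L))$ and $\log(v/\lambda)=-\pi iN/L+O(L^{-2})$. The coefficient of $L^{-1}$ in $\cR$ is $-\pi iN(\lambda-\lambda^{-1})$. If $\lambda=\pm1$, the coefficient of $L^{-2}$ is $-\pi^2N(\lambda(N+1)+1)\ne0$.
\end{proof}

\subsection{The power model}

A divergent power series solution of an algebraic differential equation has a rational exact Gevrey order. This is due to Ramis, Malgrange and Sibuya \cite{Ra,Mal,Si}. The natural order of $\widehat V$ is instead the irrational number $\rho$. Because of the small denominators in \eqref{pmodel}, we need a form of that principle which involves only finitely many coefficients at a time.

\begin{lemma}\label{window}
Let $\rho>0$ be irrational, and let $V=\sum V_kt^k$ satisfy an algebraic differential equation. There is $\delta>0$ such that, for all large $K$,
\[
|V_k|\le K^{\delta k/8}k!^\rho\quad(1\le k\le K)\qquad\Longrightarrow\qquad|V_k|\le K^{(\rho-\delta/2)k}\quad(1\le k\le K/16).
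\]
\end{lemma}

\begin{proof}
Let $\partial=t\,d/dt$. Take an equation $Q=0$ for $V$ of least order $h$, and then of least degree. Its linearisation at $V$ is a nonzero operator $\sum_it^i\mathcal L_i(\partial)$ with $\deg\mathcal L_i\le h$. As $\rho$ is irrational, $\deg\mathcal L_i-i\rho$ attains its maximum at a unique index $i_0$. Fix $i_1>i_0+2h/\rho$. Choose $\delta<\rho/6$ such that
\begin{equation}\label{gap}
\deg\mathcal L_i-i\rho+\delta|i-i_0|<\deg\mathcal L_{i_0}-i_0\rho\qquad(i<i_1,\ i\ne i_0).
\end{equation}
Put $\varepsilon=\delta/8$ and
\[
M_k=\Lambda^kK^{2\varepsilon k+2\delta k^2/K}k!^{\rho-\delta},
\]
where $\Lambda\ge1$ is minimal such that $|V_k|\le M_k$ for $1\le k\le K$. The sequence $M_k$ is increasing and log-convex, with $M_0=1$. If $\Lambda=1$, the conclusion follows, because $2\varepsilon+\delta/8<\delta/2$.

Suppose that $\Lambda>1$. Then $|V_k|=M_k$ for some $k$, and the hypothesis gives $\Lambda K^{\varepsilon+2\delta k/K}\le k^\delta$. Hence $K^{1/8}\le k<K/2$. Moreover, for fixed $k_0$ and for $j$ within a bounded distance of $k$,
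\begin{equation}\label{ratios}
M_{k_0}\le Ck^{2\delta k_0},\qquad ck^{\rho-\delta}\le M_{j+1}/M_j\le Ck^{\rho+\delta}.
\end{equation}
Let $k_0>i_1$. Expand $Q$ about the polynomial $\sum_{j<k_0}V_jt^j$ and take the coefficient of $t^{k+i_0}$. For large $K$ the term of degree zero does not contribute.

The linear part has finitely many terms, and they involve the same $\mathcal L_i$ for $i<k_0$. One of them is $\mathcal L_{i_0}(k)V_k$. All the others are $o(|\mathcal L_{i_0}(k)|M_k)$, by \eqref{gap}, \eqref{ratios} and the choice of $i_1$.

Each nonlinear term contains at least two factors $V_j$ with $j\ge k_0$, and the sum of their indices is at most $k+i_0$. By log-convexity, the nonlinear terms add up to at most
\[
Ck^{C_1}M_{k_0}M_{k+i_0-k_0}\le Ck^{C_1+2\delta k_0-(\rho-\delta)(k_0-i_0)}M_k ,
\]
where $C_1$ depends only on $Q$. If $k_0$ was fixed large enough, this is $o(M_k)$. So the coefficient of $t^{k+i_0}$ does not vanish, a contradiction.
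\end{proof}

\begin{proof}[Proof of Theorem \ref{dtrans} for the power model]
Suppose that $\widehat V=\sum V_kt^k$ satisfies an algebraic differential equation, and take $\delta$ from Lemma \ref{window}. Let $K+1$ run through the denominators of the convergents of $\rho$. For $1\le k\le K$,
\[
|\cos k\pi\theta|\ge\operatorname{dist}(k\rho,\mathbb Z)\ge\frac1{2(K+1)}.
\]
Use this for $k\ge32/\delta$, and a constant bound for the finitely many smaller $k$. It follows that the $k$th coefficients of $d^{\pm1}$ are at most $(CK^{\delta/16})^k$ for $k\le K$. Also
\[
\sup_{u\ge1}u^{k\rho+1}e^{-\sqrt2u+\sqrt u}\le C^kk!^\rho .
\]
So the $k$th coefficient of $X$ has norm at most $(CK^{\delta/16})^kk!^\rho$. Since $m$ is holomorphic in $X$ and $j!\,k!\le(j+k)!$, the same bound holds for $V_k$ with another $C$. Thus Lemma \ref{window} applies for large $K$.

Let $N=\lfloor K/16\rfloor$ and truncate the potential:
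\[
U_N=2r^{-2}\sum_{k\le N}V_kt^kr^{-k\rho}.
\]
By the lemma, $|U_N|\le C|r|^{-2}$ for $|r|\ge K$ and $|t|\le\frac12K^{\delta/2}$, with $C$ independent of $K$ and $\arg r$. The Volterra equation bounds the corresponding $J_k$ and $\partial_rJ_k$ at $r=Ke^{-k\pi i}$. Continuation along the arc $|r|=K$ to $r=K$ costs a factor of at most $e^{CK}$. So the cross-ratio \eqref{cr} for $U_N$ is holomorphic and at most $e^{CK}$ in this disc of values of $t$.

Its Taylor coefficients up to order $N$ are those of the formal series $\cR=\sum\cR_kt^k$. Cauchy's estimate gives
\[
|\cR_k|\le(CK^{-\delta/2})^k\qquad(N/2\le k\le N).
\]
By Lemmas \ref{cross} and \ref{pole}, however, $\cR$ is rational and not a polynomial. Its coefficients eventually satisfy an invertible linear recurrence with constant coefficients, and they are not eventually zero. Hence every late block of a certain fixed length contains an index with $|\cR_k|\ge c^k$. Letting $K\to\infty$ gives a contradiction.
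\end{proof}

\subsection{The logarithmic model}

Here the Gevrey order gives no obstruction. We use the differential equation to continue $V^+$ analytically instead.

\begin{proof}[Proof of Theorem \ref{dtrans} for the logarithmic model]
Suppose that $Q[\widehat V]=0$, with $Q$ of least order $k$ and then of least degree. Let $S$ be the derivative of $Q$ in its last variable, so that $S[\widehat V]\ne0$.

By Lemma \ref{logm}(a), after increasing $C_0$, the function $Q[V^+]$ has Gevrey expansion zero in $\im L\ge C_0$. It is therefore $O(e^{-c|L|})$ there. A bounded holomorphic function with this decay on a closed half-plane vanishes. Hence $Q[V^+]=0$.

Fix $C_1>C_0+2$, and call a quantity \emph{negligible} if it is $O(\exp(-ce^{L_0/2}))$. By Lemma \ref{logm}(b), $Q[V_{L_0}]$ is bounded in $|L-L_0|\le4C_1$ and negligible in the part where $\im L\ge C_0$. By the two-constants theorem, it is negligible in $|L-L_0|\le2C_1$. In that disc $|S[V_{L_0}]|\ge L_0^{-C}$, because $V_{L_0}\sim\widehat V$.

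By the implicit function theorem, the equation $Q=0$ can then be solved for the $k$th derivative within distance $L_0^{-C}$ of $(V_{L_0},\dots,V_{L_0}^{(k)})$. The resulting explicit equation has Lipschitz constant at most $L_0^C$. The function $V_{L_0}$ satisfies it up to a negligible error. Near $L_0+i(C_0+1)$, the function $V^+$ satisfies it exactly and differs negligibly from $V_{L_0}$. Apply Gronwall's inequality on segments issuing from that point. Errors are amplified by at most $\exp(CL_0^C)$, so they remain negligible. Thus $V^+$ continues holomorphically to $|L-L_0|<2C_1$, with a bound independent of $L_0$.

The continuations for neighbouring $L_0$ agree. Hence, for every $C_1$, the function $V^+$ is holomorphic and bounded for $|\im L|\le C_1$ and $\re L$ large. It follows that $2r^{-2}V^+(L+\log r)$ is an admissible potential in \eqref{schr} for every $L\in\C$, locally uniformly in $L$. Its cross-ratio \eqref{cr} is therefore an entire function of $L$. For large $\im L$ it equals \eqref{crw}. This contradicts Lemma \ref{pole}.
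\end{proof}

\section{Difference transcendence of the recurrence coefficients}\label{s4}

We now show that an algebraic recursion for the recurrence coefficients would yield a differential equation excluded by Theorem \ref{dtrans}. We treat a bounded interval first, then particular cases, and then the Macdonald weights.

\subsection{Weights on an interval}

\begin{theorem}\label{main}
Let $w$ be positive and real-analytic on $(0,1)$, with each endpoint of power or logarithmic type. Suppose that at least one endpoint is transcendental. Then one of the sequences $\beta_n\pm4\gamma_n$ is difference-transcendental, so $w$ has no Freud equations. If the other endpoint is of Jacobi type, then both $\beta_n$ and $\gamma_n$ are difference-transcendental.
\end{theorem}

Let $\Delta$ be the forward difference and $\Delta_j=n^j\Delta^j$. We need the following elementary reduction.

\begin{lemma}\label{reduce}
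If $(u_n)$ is not difference-transcendental, there are polynomials $Q_0\ne0,Q_1,\dots,Q_l$ such that
\begin{equation}\label{rel}
\sum_{i=0}^ln^{-i}Q_i(u_n,\Delta_1u_n,\dots,\Delta_ku_n)=0\quad\text{for infinitely many }n.
\end{equation}
\end{lemma}

\begin{proof}
The $\Delta_ju_n$ are obtained from the $u_{n+j}$ by an invertible triangular substitution over $\C(n)$. Make this substitution in a relation for $u_n$, and divide by the highest power of $n$.
\end{proof}

To control differences of error terms, we write $a_n=\cO(n^{-c})$ if the following holds for every $K$ and all large $n_0$. In a disc $|n-n_0|\le\varepsilon n_0$ there is a holomorphic function that is $O(n^{-c})$ and differs from $a_n$ by $O(n^{-K})$ at the integers, with constants independent of $n_0$. By Cauchy's estimates, the operators $\Delta_j$ preserve this property.

\begin{proof}[Proof of Theorem \ref{main}]
We apply the steepest descent method to the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}, following \cite{KMVV}. Its solution $Y$ has the jump $\up w$ on $(0,1)$, and $Y_{11}=P_n$. Let
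\[
\varphi(z)=2z-1+2\sqrt{z(z-1)},\qquad
\log D(z)=\frac{\sqrt{z(z-1)}}{2\pi}\int_0^1\frac{\log w(x)\,dx}{\sqrt{x(1-x)}\,(z-x)},\qquad E=\frac{\varphi^n}D .
\]
Normalise $YE^{-\sigma_3}$ at infinity by a constant diagonal factor, and open a lens around $(0,1)$. The jumps become $e_{12}-e_{21}$ on $(0,1)$ and $I+(wE^2)^{-1}e_{21}$ on the lips. The latter are exponentially close to $I$ away from the endpoints. Let $\bM$ be the usual outer parametrix for the constant jump; it does not depend on $w$.

Near $0$ use the conformal coordinate $\zeta=4\arcsin^2\sqrt z$, in which $\varphi=-\exp((-\zeta)^{1/2})$. This change preserves the type of the endpoint. Apply Proposition \ref{exp} in this coordinate, with $\xi=n_0^2\zeta$. The matrix $H=\bM\bN^{-1}(-\zeta)^{\sigma_3/4}$ is holomorphic and invertible at $0$. By \eqref{B}, $\mathbf P=Hn_0^{\sigma_3/2}\Phi$ is then an exact local parametrix. On a small fixed circle,
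\begin{equation}\label{match}
\mathbf P\bM^{-1}\sim Hn_0^{\sigma_3/2}\Big(I+\sum_{k\ge1}\frac{\Phi_k}{(n_0^2\zeta)^k}\Big)n_0^{-\sigma_3/2}H^{-1}
=I+\frac{m_0(n)}n\,\frac{He_{12}H^{-1}}\zeta+O(n^{-2}).
\end{equation}
Here $m_0(n)$ is the function $m(n)$ of the endpoint $0$. The same construction at $1$ gives $m_1(n)$.

The remaining problem is solved by a Neumann series. Up to $O(n^{-K})$, we may discard the lips and truncate the series in \eqref{match}. The resulting jumps are holomorphic in $n$ in the disc about $n_0$. If both endpoints are of power type, they also have expansions in $\A$, where $\Theta$ now contains the exponents of both endpoints.

Let $S_k(n)$ be the $k$th power sum of the zeros of $P_n$. Expanding $\log(z^{-n}P_n(z))$ at infinity gives
\begin{equation}\label{sums}
S_k(n)=c_kn+c_k'+\frac{c_{k0}m_0(n)+c_{k1}m_1(n)}n+\cO(n^{-2}),
\end{equation}
where $c_k,c_{k0},c_{k1}$ do not depend on $w$. The trace formulas for the Jacobi matrix give $\beta_n=\Delta S_1$ and $\beta_n^2+2\gamma_n=\Delta S_2$. Put $V_e=m_e-\vartheta m_e$ for $e=0,1$, so that $\Delta(m_e/n)=-V_e/n^2+\cO(n^{-3})$. The constants can be read off from the Jacobi polynomials, for which $V_e$ tends to $(4\alpha_e^2-1)/8$, with $\alpha_e$ the exponent at $e$. We find $c_{10}=-1/4$ and
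\begin{equation}\label{bg}
n^2\Big(\beta_n-\frac12\Big)=\frac{V_0-V_1}4+\cO(n^{-1}),\qquad
n^2\Big(\gamma_n-\frac1{16}\Big)=-\frac{V_0+V_1}{16}+\cO(n^{-1}).
\end{equation}
If both endpoints are of power type, these remainders have expansions in $n^{-1}\A$.

Select a logarithmic endpoint if there is one. Otherwise select an endpoint with some $2\theta_j$ on the ray that defines $\Pi$. After a reflection, we may assume that the selected endpoint is $0$. By \eqref{bg},
\[
u_n:=n^2\big(2\beta_n-8\gamma_n-\tfrac12\big)=V_0(n)+\cO(n^{-1}).
\]
If $\beta_n-4\gamma_n$ is not difference-transcendental, then neither is $u_n$, and \eqref{rel} holds.

In the power case, the left-hand side of \eqref{rel} has an expansion in $\A$, which must be zero. We apply $\Pi$ to it. In the logarithmic case it has an expansion in powers of $1/\log n$, which must also be zero. Now $\Delta_j$ acts as $\vartheta(\vartheta-1)\cdots(\vartheta-j+1)$, up to terms with a factor $1/n$. So in both cases Proposition \ref{exp} gives
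\[
Q_0\big(\widehat V,\vartheta\widehat V,\vartheta(\vartheta-1)\widehat V,\dots\big)=0,
\]
contrary to Theorem \ref{dtrans}.

If the endpoint $1$ is of Jacobi type, then $V_1$ contributes only a constant to these expansions. The same argument then applies to each sequence in \eqref{bg}.
\end{proof}

\subsection{Particular cases: hypergeometric and Fuchsian weights}

\begin{theorem}\label{hyper}
If $a-b$ is zero or irrational, then both recurrence coefficients $\beta_n$ and $\gamma_n$ of $\W(x;a,b;c,d)$ are difference-transcendental, for all admissible $c$ and $d$.
\end{theorem}

\begin{proof}
The series in \eqref{W} has positive coefficients, so $\W>0$. The endpoint $1$ is of Jacobi type. Suppose that $a-b$ is irrational. By Gauss' connection formula \cite[\S15.8]{DLMF}, $\W$ is a constant multiple of
\[
\frac{\Gamma(b-a)}{\Gamma(c-a)\Gamma(d-a)}\,x^{a-1}h_0(x)+\frac{\Gamma(a-b)}{\Gamma(c-b)\Gamma(d-b)}\,x^{b-1}h_1(x),
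\]
with $h_0,h_1$ holomorphic and equal to $1$ at $0$. Neither coefficient vanishes, so $0$ is a transcendental endpoint of power type. For $a=b$, the limiting form of the formula shows that $0$ is of logarithmic type. Theorem \ref{main} applies in both cases.
\end{proof}

The choice $(a,b;c,d)=(1,1;2,2)$ gives the weight $-\log x$. The choice $(\frac12,\frac12;1,1)$ gives $x^{-1/2}$ times a complete elliptic integral.

Some hypothesis on $a-b$ is necessary. For $(\frac43,\frac53;2,\frac52)$, a case singled out in \cite{LL}, the moments are rescaled shifted numbers of ternary trees. Their generating function is given by Gauss' continued fraction \cite{GX}, so $\beta_n$ and $\gamma_n$ are rational in $n$.

For equations of arbitrary order we obtain a converse to the theory of Laguerre and Freud.

\begin{theorem}\label{fuchs}
Let $w$ be a positive integrable solution on $(0,1)$ of a Fuchsian equation whose only singular points are $0$, $1$ and $\infty$. Suppose that at each of $0$ and $1$ the exponents are real, with pairwise irrational differences. Then $w$ has Freud equations if and only if it is a Jacobi weight times a polynomial.
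\end{theorem}

\begin{proof}
At each endpoint, $w$ is a linear combination of Frobenius solutions. If two of them occur at the same endpoint, Theorem \ref{main} excludes Freud equations. Otherwise $w$ divided by a suitable Jacobi weight is entire and of polynomial growth, hence a polynomial.

Conversely, let $w$ be a Jacobi weight times a polynomial. By Christoffel's formula and the Jacobi recurrence, all shifts of $\beta_n$ and $\gamma_n$ are rational functions of $n$ and a fixed finite set of sequences. These sequences are the values of the Jacobi polynomials of degrees $n$ and $n+1$, and of finitely many of their derivatives, at the zeros of the polynomial factor. So $w$ has Freud equations.
\end{proof}

\subsection{The Macdonald weights of Ditkin and Prudnikov}

On the half-line the same local problem appears, but its large parameter is a multiple of $\log n$.

\begin{theorem}\label{mac}
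Let $\alpha>-1$, and let $\nu$ be zero or positive and irrational. Then the coefficient $\beta_n$ of the weight \eqref{K} is difference-transcendental. In particular, $2K_0(2\sqrt x)$ has no Freud equations.
\end{theorem}

\begin{proof}
After a dilation, the weight is $w(x)=x^{\alpha+\nu/2}K_\nu(\sqrt x)$. The endpoint $0$ is of logarithmic type if $\nu=0$, and of power type with $\theta_1=\nu$ otherwise. As $K_\nu$ has no zeros in the right half-plane, we may write, up to a constant factor,
\[
w(x)=x^ae^{-\sqrt x+h(\sqrt x)},\qquad a=\alpha+\tfrac\nu2-\tfrac14 .
\]
In $|\arg u|\le\pi/3$ we have $h(u)=\mathrm{const}/u+O(u^{-2})$ at infinity and $h(u)=O(\log|u|)$ at $0$.

\emph{Normalisation.} Put $N=2\pi n$ and $x=N^2z$. We repeat the proof of Theorem \ref{main} with
\[
E=\mathrm{const}\cdot e^{n\mathfrak g-F}(\varphi/z)^{a/2},\qquad \mathfrak g=\log\varphi+2\sqrt z\arcsin z^{-1/2},
\]
where
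\[
F(z)=\frac{\sqrt{z(z-1)}}{2\pi}\int_0^1\frac{h(N\sqrt u)\,du}{\sqrt{u(1-u)}\,(z-u)} .
\]
On $(0,1)$ we have $\mathfrak g_++\mathfrak g_-=2\pi\sqrt z$, so the constant can be chosen to make $E_+E_-w=1$. Let $\ell=\pi^{-1}\log(4\pi en)$. Away from $z=0$, the expansion of $h$ gives
\[
F=n^{-1}\big(\ell F_1(z)+F_2(z)\big)+O(n^{-3/2}),
\]
with $F_1,F_2$ independent of $n$. This also holds for complex $n$ with $|n-n_0|\le\varepsilon n_0$.

The phase $2\mathfrak g-2\pi\sqrt z$ vanishes at $1$ and has derivative $-2z^{-1/2}\arccos z^{-1/2}$. So it is negative on $(1,\infty)$, has positive real part on both sides of $(0,1)$, and behaves like $-\frac43(z-1)^{3/2}$ at $1$. The jumps on the lips and on $(1,\infty)$ are therefore exponentially close to $I$ away from $0$ and $1$. At $1$ the standard Airy parametrix applies \cite{De,Va}. Its matching matrix is $I+A(z)/n+\cO(n^{-3/2})$, with $A$ independent of $n$.

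\emph{The endpoint $0$.} In terms of $y=(-x)^{1/2}$,
\begin{gather*}
n(\mathfrak g\mp\pi i)=2n\arsinh\frac yN+\frac y\pi\arsinh\frac Ny,\\
F=\frac y\pi\Big(1+\frac{y^2}{N^2}\Big)^{1/2}\int_0^N\frac{h(u)\,du}{(1-u^2/N^2)^{1/2}(y^2+u^2)} .
\end{gather*}
For complex $n$, let the path run along the real axis to $\pi n_0$ and then to $N$. For $|y|\le1$ we get $E=\pm e^{\ell y}D^{-1}(1+O(n^{-c}))$, where
\[
D=y^a\exp\Big(\frac y\pi\log y+\frac y\pi\int_0^\infty\frac{h(u)\,du}{y^2+u^2}\Big).
\]
This function does not depend on $n$, and it satisfies $D_+D_-=w$ and $\log D=O(\log|x|)$. Let $m(\ell)$ be the function that Proposition \ref{exp} attaches to $(w,D)$, with $(\ell_0,\ell)$ in place of $(n_0,n)$. Here $\ell_0$ is the value of $\ell$ at $n_0$.

For the actual local problem take $\xi=\ell_0^2x$ and $T=\delta\ell_0n_0$. On the rays, for $\delta\le|y|\le\delta n_0$, the formulas above give
\[
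|s|\le C\exp\big(-c|y|\log(n_0/|y|)\big).
\]
This part of $X$ therefore has norm $O(n^{-c})$. For $|y|\le\delta$, the data agree with those defining $m(\ell)$ up to a factor $1+O(n^{-c})$. By Lemma \ref{local}, the $\Phi_k$ are bounded and holomorphic in $n$, and
\[
(\Phi_1)_{12}=\ell_0m(\ell)/\ell+O(n^{-c}).
\]
Since $\xi=(\pi\ell_0n)^2\,4z$, the expansion in \eqref{match} holds with $4z$ in place of $\zeta$ and $\pi\ell_0n$ in place of $n_0$. As in \eqref{sums}, we obtain constants $c_1,\dots,c_4$ such that
\begin{equation}\label{un}
u_n:=n\Big(N^{-2}\sum_{k<n}\beta_k-c_1n-c_2\Big)=c_3\ell+c_4-\frac{m(\ell)}{4\pi\ell}+\cO(n^{-c}).
\end{equation}

\emph{Conclusion.} If $\beta_n$ is not difference-transcendental, then neither is $u_n$, and \eqref{rel} holds. Insert \eqref{un} and use $n\partial_n=\pi^{-1}\partial_\ell$. The $\ell$-derivatives of the main term in \eqref{un} are obtained from the functions $(\ell\partial_\ell)^jm$ by an invertible triangular affine substitution over $\C(\ell)$. So some nonzero polynomial in $\ell$ and the $(\ell\partial_\ell)^jm$ is $O(e^{-c\ell})$ along a sequence $\ell\to\infty$. Divide it by the highest power of $\ell$. Then apply $\Pi$ if $\nu$ is irrational, or expand in powers of $1/\log\ell$ if $\nu=0$. By Proposition \ref{exp}, the result is an algebraic differential equation for $\widehat m$. This contradicts Theorem \ref{dtrans}.
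\end{proof}

\subsection*{Concluding remarks}

For the weights \eqref{W} and \eqref{K}, the recurrence coefficients of the multiple orthogonal polynomials on the step line are rational in $n$ on each parity class \cite{LL,VY}. Under the hypotheses above, the standard coefficients $\beta_n$ satisfy no algebraic recursion at all. The passage to multiple orthogonality in those works is thus necessary for formulas of that kind.

Our method does not decide the cases in which $a-b$ or $\nu$ is a nonzero rational number, and the ternary tree example shows that exceptions occur among them. The function \eqref{crw} is a cross-ratio of four branches of the Cauchy transform of the weight, and such cross-ratios are constant for solutions of a Riccati equation. We therefore expect that a weight solving a linear differential equation has Freud equations only if its Stieltjes transform solves a Riccati equation with polynomial coefficients. This remains unproved.

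\end{document}
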